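\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,euscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Eb{{\mathbf E}}
\newcommand\Pb{{\mathbf P}}
\newcommand\HEu{{\EuScript H}}
\newcommand\LEu{{\EuScript L}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\DT{\operatorname{DT}}
\newcommand\UTGRM{\operatorname{UTGRM}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\restrict{{\upharpoonright}}
\newcommand\Zh{{\widehat Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Strong decomposability of DT--operators]
{A short proof that DT--operators are strongly decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}


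\begin{abstract}
Dykema and Haagerup proved that all DT--operators, among them Voiculescu's circular operator, are strongly decomposable.
We give a short proof that uses neither freeness nor any computation of moments.
The spectral projections of the defining random matrices cut out compressions whose resolvents are, with high probability, bounded independently of the matrix size.
In an ultraproduct, these projections become the local spectral projections of the DT--operator.
We also recover the spectrum, the traces of these projections and the $*$--distributions of the compressions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Local spectral subspaces and decomposability}

Our terminology is that of Laursen and Neumann~\cite{LN}.
Let $Z$ be a bounded operator on a Hilbert space $\HEu$.
One calls $Z$ {\em decomposable} if to any open sets $U,V$ with $U\cup V=\Cpx$ there correspond closed invariant subspaces $\HEu',\HEu''$ with
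\[
\HEu=\HEu'+\HEu'',\qquad
\sigma(Z\restrict_{\HEu'})\subseteq U,\qquad
\sigma(Z\restrict_{\HEu''})\subseteq V.
\]
The operator on the zero space is taken to have empty spectrum.

A point lies outside the {\em local spectrum} $\sigma_Z(\xi)$ of a vector $\xi$ if the equation $(Z-\lambda)f(\lambda)=\xi$ has a holomorphic solution $f$ near that point.
For $B\subseteq\Cpx$ put
\[
\HEu_Z(B)=\{\xi\in\HEu\mid\sigma_Z(\xi)\subseteq B\},
\]
and let $p_Z(B)$ be the orthogonal projection onto the closure of this subspace.
A decomposable operator $Z$ is {\em strongly decomposable} if, for each closed set $F$, its restriction to the (necessarily closed) subspace $\HEu_Z(F)$ is decomposable as well.

We write $W^*(Z)$ for the unital von Neumann algebra generated by $Z$.
The {\em compression} of $Z$ to a projection $q$ is $qZq$, acting on $q\HEu$.

\subsection{DT--operators}

A complex $N(0,\sigma^2)$ random variable is one with density $(\pi\sigma^2)^{-1}e^{-|z|^2/\sigma^2}$.
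As in~\cite{DH}, the notation $T\in\UTGRM(n,\sigma^2)$ means that $T$ is a strictly upper triangular $n\times n$ random matrix with independent complex $N(0,\sigma^2)$ entries above the diagonal.
Let $\tr_n$ be the normalized trace on $M_n(\Cpx)$ and let $\tau_n=\Eb\circ\tr_n$.

Fix $c>0$ and a compactly supported Borel probability measure $\mu$ on $\Cpx$.
Consider
\begin{equation}
\label{eq:model}
Z_n=D_n+cT_n,
\end{equation}
where $T_n\in\UTGRM(n,\frac1n)$ and where $D_n$ is diagonal, is independent of $T_n$ and has independent diagonal entries with law $\mu$.
Let $\Mcal\subseteq B(\HEu)$ be a von Neumann algebra with a faithful normal state $\tau$.
An element $Z\in\Mcal$ is a {\em $\DT(\mu,c)$--operator} if $Z_n$ converges to $Z$ in $*$--moments, that is, if
\[
\tau(w(Z))=\lim_{n\to\infty}\tau_n(w(Z_n))
\]
for every word $w$ in one letter and its adjoint.
Dykema and Haagerup introduced these operators and proved the following result~\cite[Theorem 5.8]{DH}.

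\begin{thm}
\label{thm:main}
Every $\DT(\mu,c)$--operator is strongly decomposable.
\end{thm}

Their proof passes through an operator model.
They compute the limiting moments by means of non--crossing pairings, and they construct $Z$ in a free group factor from the triangular truncation of a semicircular element.
They then show that suitable triangular matrices with $*$--free DT and circular entries are again DT--operators~\cite[Theorem 4.12]{DH}.
The local spectral subspaces are located by approximation with such matrices.

Parts of this picture have been revisited.
\'Sniady and Speicher~\cite{SS} used operator--valued free probability to simplify the triangular form, found in~\cite{DH01}, of the circular free Poisson elements.
Dykema and Krishnaswamy-Usha~\cite{DKU} extended the model to blocks of unequal sizes, and Dykema, Noles and Zanin~\cite{DNZ} strengthened the conclusion to Borel decomposability.
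The invariant projections of Haagerup and Schultz~\cite{HS} exist for all operators in a II$_1$--factor, but they control Brown measures rather than spectra, and so do not yield decomposability.
We know of no earlier proof of Theorem~\ref{thm:main} that avoids the operator model.

The proof given here needs no such model, because the matrices $Z_n$ already have spectral projections.
In~\S\ref{sec:matrices}, we show that the compression of $Z_n$ to the difference of two nested spectral projections is again a diagonal matrix plus a triangular gaussian matrix.
This gives a resolvent bound that does not depend on $n$.
In~\S\ref{sec:families}, we show that a family of invariant projections with the corresponding spectral property forces strong decomposability.
In~\S\ref{sec:decomp}, an ultraproduct joins these two facts and proves Theorem~\ref{thm:main}.
The same argument applies directly to the circular operator, which need not first be identified as a DT--operator.
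In~\S\ref{sec:compress}, we recover the descriptions in~\cite{DH} of the spectrum and of the compressions.

Several ingredients are borrowed, although we prove them in full.
The exchange of diagonal entries in Lemma~\ref{lem:swap} is from~\cite[Lemmas 3.3 and 3.4]{DH01}, where it serves to compare moments.
Cutting the diagonal into small blocks, and the use of Liouville's theorem, come from~\cite[Theorem 5.2 and Proposition 5.3]{DH}.
Haagerup used ultraproducts of matrices to construct invariant subspaces adapted to Brown measure; see~\cite[\S8]{H}.
The criterion in~\S\ref{sec:families} is of a familiar kind; compare~\cite{LW} and~\cite[Propositions 3.1 and 3.3]{DNZ}.
Our contribution is to apply the exchange to spectral projections instead of moments.
The resulting estimate, Theorem~\ref{thm:resolvent}, takes the place of the operator model and of the approximation arguments built on it.

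\section{Compressions of upper triangular random matrices}
\label{sec:matrices}

For a matrix $X$, the range of $p_X(B)$ is the sum of the generalized eigenspaces for the eigenvalues in $B$.
If $X$ is upper triangular with diagonal entries $d_1,\ldots,d_n$, then this is the range of $\prod_{d_i\notin B}(X-d_i)$, and its dimension is the number of $i$ with $d_i\in B$.
In particular, for a Borel set $B$, the projection $p_X(B)$ is a Borel function of the triangular matrix $X$.
For Borel sets $A\subseteq B$, let $X[A,B]$ denote the compression of $X$ to $p_X(B)-p_X(A)$.

Throughout this section, $Z_n=D_n+cT_n$, where $c>0$, $T_n\in\UTGRM(n,\frac1n)$ and $D_n$ is {\em any} diagonal random matrix independent of $T_n$.
Our aim is the following estimate.

\begin{thm}
\label{thm:resolvent}
Let $A\subseteq B\subseteq\Cpx$ be Borel sets and let $\lambda\notin\overline{B\setminus A}$.
Then there is a constant $K$ such that
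\[
\lim_{n\to\infty}\Pb\big(\|(Z_n[A,B]-\lambda)^{-1}\|\le K\big)=1.
\]
\end{thm}

The proof follows two lemmas on gaussian matrices.

\begin{lemma}
\label{lem:swap}
Let $D$ be a non--random diagonal $n\times n$ matrix, let $T\in\UTGRM(n,\sigma^2)$ and let $A\subseteq B$ be Borel sets.
Let $D'$ be the diagonal $m\times m$ matrix that lists, in their original order, the diagonal entries of $D$ lying in $B\setminus A$.
Then $(D+T)[A,B]$ is unitarily equivalent to $D'+T'$ for some $T'\in\UTGRM(m,\sigma^2)$.
\end{lemma}
\begin{proof}
Suppose $a\ne b$ are the diagonal entries in places $i$ and $i+1$, and let $t$ be the $(i,i+1)$ entry of $T$.
The unitary matrix
\[
u=\frac1{\sqrt{|t|^2+|b-a|^2}}
\begin{pmatrix}t&\bar a-\bar b\\ b-a&\bar t\end{pmatrix}
\quad\text{satisfies}\quad
u^*\begin{pmatrix}a&t\\0&b\end{pmatrix}u=\begin{pmatrix}b&\bar t\\0&a\end{pmatrix}.
\]
Conjugating $D+T$ by $1_{i-1}\oplus u\oplus1_{n-i-1}$ therefore keeps it upper triangular, exchanges $a$ with $b$ and replaces $t$ by $\bar t$, which has the same law.
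The remaining entries above the diagonal undergo a unitary transformation that depends only on $t$.
They are i.i.d.\ complex gaussians independent of $t$, so their conditional law given $t$ is unchanged.
Thus the strictly upper triangular part still belongs to $\UTGRM(n,\sigma^2)$.

By repeated exchanges, move the entries in $A$ to the front, followed by those in $B\setminus A$ in their original order.
For the resulting triangular matrix $X$, the ranges of $p_X(A)$ and $p_X(B)$ are spanned by initial segments of the standard basis.
Indeed, these segments span invariant subspaces with the right eigenvalues and dimensions.
So $X[A,B]$ is the diagonal block of $X$ between the ends of the two segments, and this block has the stated form.
\end{proof}

The second lemma is the usual net estimate; compare~\cite[\S4.4]{Ve}.

\begin{lemma}
\label{lem:norm}
Let $X$ be a $k\times k$ random matrix with independent entries, each of which is either zero or complex $N(0,\frac1n)$.
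Then
\[
\Pb(\|X\|>s)\le\exp(9k-ns^2/4),\qquad(s>0).
\]
\end{lemma}
\begin{proof}
By comparison of volumes, the unit sphere of $\Cpx^k$ has a $\frac14$--net with at most $9^{2k}$ points.
We have $\|X\|\le2\max|\langle Xx,y\rangle|$, where $x$ and $y$ run over the net.
Each $\langle Xx,y\rangle$ is a centered complex gaussian of variance at most $1/n$, so its modulus exceeds $s/2$ with probability at most $e^{-ns^2/4}$.
There are at most $9^{4k}\le e^{9k}$ pairs $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Choose $\delta>0$ with $|z-\lambda|\ge\delta$ for all $z\in B\setminus A$.
Put $s=\delta/(2c)$ and fix an integer $N>36/s^2$.
Condition on $D_n$.
By Lemma~\ref{lem:swap}, we may replace $Z_n[A,B]$ by $D'+cT'$, where $T'\in\UTGRM(m,\frac1n)$ for some $m\le n$ and where $\|(D'-\lambda)^{-1}\|\le1/\delta$.

Divide $\{1,\ldots,m\}$ into $N$ consecutive intervals, possibly empty, of length at most $\lceil n/N\rceil$.
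Let $T''$ be the corresponding block diagonal part of $T'$.
By Lemma~\ref{lem:norm}, we have $\|T''\|\le s$ and $\|T'\|\le7$ outside an event of probability at most
\[
N\exp\big(9\lceil n/N\rceil-ns^2/4\big)+e^{-3n}.
\]
This bound does not depend on $D_n$, and it tends to zero by the choice of $N$.

When both norm bounds hold, write $D'+cT'-\lambda=\Delta+S$, where
\[
\Delta=D'-\lambda+cT'',\qquad S=c(T'-T'').
\]
Since $\|cT''\|\le\delta/2$, we have $\|\Delta^{-1}\|\le2/\delta$.
Since $\|T''\|\le\|T'\|$, we have $\|S\|\le14c$.
Finally, $\Delta$ is block diagonal and $S$ is strictly block upper triangular, so $(\Delta^{-1}S)^N=0$.
Hence
\[
\|(\Delta+S)^{-1}\|
=\bigg\|\sum_{j=0}^{N-1}(-\Delta^{-1}S)^j\Delta^{-1}\bigg\|
\le\sum_{j=0}^{N-1}(14c)^j(2/\delta)^{j+1},
\]
and we take $K$ to be the last sum.
\end{proof}

\section{Spectral families of projections}
\label{sec:families}

This section contains the operator theory that we need.
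Let $\Mcal\subseteq B(\HEu)$ be a von Neumann algebra with a faithful normal state $\tau$, let $Z\in\Mcal$ and let $\mu$ be a Borel probability measure on $\Cpx$.

\begin{defi}
\label{def:family}
A {\em spectral family} for $Z$ with distribution $\mu$ assigns to each Borel set $B\subseteq\Cpx$ a projection $p(B)\in\Mcal$ so that, whenever $A\subseteq B$,
\begin{enumerate}
\item[(a)] $p(A)\le p(B)$ and $Zp(B)=p(B)Zp(B)$;
\item[(b)] $\tau(p(B))=\mu(B)$;
\item[(c)] the compression $Z_{A,B}$ of $Z$ to $p(B)-p(A)$ has its spectrum in $\overline{B\setminus A}$.
\end{enumerate}
\end{defi}

Because $\tau$ is faithful and $\mu$ is regular, (a) and (b) give $p(\emptyset)=0$, $p(\Cpx)=1$ and
\begin{equation}
\label{eq:regular}
p(B)=\bigwedge_{U\supseteq B,\ U\text{ open}}p(U)
=\bigvee_{F\subseteq B,\ F\text{ closed}}p(F).
\end{equation}

\begin{prop}
\label{prop:family}
Suppose $p$ is a spectral family for $Z$. Then
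\begin{enumerate}
\item $\HEu_Z(F)=p(F)\HEu$ for every closed set $F$;
\item $p(B)=p_Z(B)\in W^*(Z)$ for every Borel set $B$;
\item $Z$ is strongly decomposable.
\end{enumerate}
\end{prop}
\begin{proof}
We will use that, for an open set $U$, (a) and (c) give
\begin{equation}
\label{eq:quotient}
(1-p(U))Z=Z_{U,\Cpx}(1-p(U)),\qquad\sigma(Z_{U,\Cpx})\cap U=\emptyset.
\end{equation}

We first check the single--valued extension property.
Let $f$ be holomorphic on an open disk $W$, with $(Z-\lambda)f(\lambda)=0$, and let $U$ be a smaller concentric open disk.
By~\eqref{eq:quotient}, $(1-p(U))f$ vanishes on $U$, hence on $W$.
So $f$ takes values in $p(U)\HEu$, where $Z-\lambda$ is injective for $\lambda\notin\overline U$, by~(c).
Thus $f$ vanishes on $W\setminus\overline U$, hence on $W$.
Consequently, for any $\xi$, the local solutions of $(Z-\lambda)f(\lambda)=\xi$ patch together to a holomorphic function on $\Cpx\setminus\sigma_Z(\xi)$.

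For~(i), the inclusion $p(F)\HEu\subseteq\HEu_Z(F)$ follows from $\sigma(Z_{\emptyset,F})\subseteq F$.
Conversely, let $\xi\in\HEu_Z(F)$, with holomorphic solution $f$ on $\Cpx\setminus F$.
Let $U\supseteq F$ be open and put $\eta=(1-p(U))\xi$.
By~\eqref{eq:quotient}, the functions $(1-p(U))f(\lambda)$ and $(Z_{U,\Cpx}-\lambda)^{-1}\eta$ agree where both are defined, and their domains cover $\Cpx$.
Together they form an entire function that vanishes at infinity.
By Liouville's theorem this function is zero, so $\eta=0$.
Now~\eqref{eq:regular} gives $\xi\in p(F)\HEu$.

For~(ii), local spectra are closed, so $\HEu_Z(B)$ is the union of the spaces $\HEu_Z(F)$ over closed $F\subseteq B$.
Thus $p_Z(B)=p(B)$, by~(i) and~\eqref{eq:regular}.
Every operator commuting with $Z$ leaves $\HEu_Z(B)$ invariant, as one sees by applying it to the local solutions.
Hence $p_Z(B)\in W^*(Z)''=W^*(Z)$.

For~(iii), we must show that the restriction of $Z$ to $p(F)\HEu$ is decomposable for each closed $F$; the case $F=\Cpx$ is $Z$ itself.
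Let $U,V$ be open sets covering $\Cpx$.
Choose a continuous $g:\Cpx\to[0,1]$ that equals $1$ off $U$ and $0$ off $V$, and put
\[
A=F\cap\{\tfrac13\le g\le\tfrac23\}.
\]
By~(c), $\sigma(Z_{\emptyset,A})\subseteq A\subseteq U\cap V$, while $\sigma(Z_{A,F})$ lies in the union of the disjoint closed sets $\{g\le\frac13\}\subseteq U$ and $\{g\ge\frac23\}\subseteq V$.
The Riesz decomposition of $Z_{A,F}$ therefore writes $(p(F)-p(A))\HEu$ as a sum of closed $Z_{A,F}$--invariant subspaces $\LEu'$ and $\LEu''$, on which $Z_{A,F}$ has spectrum in $U$ and in $V$, respectively.
The closed subspaces
\[
\HEu'=p(A)\HEu\oplus\LEu',\qquad\HEu''=p(A)\HEu\oplus\LEu''
\]
are $Z$--invariant, and their sum is $p(F)\HEu$.
On $\HEu'$, the operator $Z$ is upper triangular with diagonal entries $Z_{\emptyset,A}$ and $Z_{A,F}\restrict_{\LEu'}$, so its spectrum lies in $U$.
In the same way, its spectrum on $\HEu''$ lies in $V$.
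\end{proof}

\section{Decomposability of DT--operators and of the circular operator}
\label{sec:decomp}

We now pass to the limit.
The diagonal entries are allowed to be dependent, so that the circular operator is covered at the same time.

\begin{thm}
\label{thm:limit}
Let $Z_n=D_n+cT_n$ be as in~\S\ref{sec:matrices}.
Suppose that, for a Borel probability measure $\mu$ and a constant $R$,
\begin{alignat}{2}
\lim_{n\to\infty}\tau_n(1_B(D_n))&=\mu(B)&\quad&\text{for all Borel sets }B, \label{eq:M1}\\
\lim_{n\to\infty}\Eb\big(\|Z_n\|^j\,1_{\{\|Z_n\|>R\}}\big)&=0&&\text{for all integers }j\ge0. \label{eq:M2}
\end{alignat}
Let $Z$ be an element of a von Neumann algebra with a faithful normal state, and suppose $Z_n$ converges to $Z$ in $*$--moments.
Then $Z$ has a spectral family with distribution $\mu$.
In particular, $Z$ is strongly decomposable.
\end{thm}
\begin{proof}
Fix a free ultrafilter $\omega$.
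Let $\Nc$ be the algebra of uniformly bounded sequences $(x_n)$ of $n\times n$ random matrices, modulo those with $\lim_\omega\tau_n(x_n^*x_n)=0$.
This tracial ultraproduct is a von Neumann algebra, and $\tau_\omega=\lim_\omega\tau_n$ is a faithful normal trace on it~\cite[\S5.4]{AP}.
We let it act on $L^2(\Nc,\tau_\omega)$.
Two bounded sequences that agree with probability tending to $1$ define the same element of $\Nc$.

Let $\Zh$ and $p(B)$ be the elements of $\Nc$ defined by the sequences
\[
\big(Z_n1_{\{\|Z_n\|\le R\}}\big)_{n\ge1}
\qquad\text{and}\qquad
\big(p_{Z_n}(B)\big)_{n\ge1}.
\]
By~\eqref{eq:M2}, $\Zh$ has the same $*$--moments as $Z$.
We claim that $p$ is a spectral family for $\Zh$.
Condition~(a) of Definition~\ref{def:family} holds term by term, and~(b) is~\eqref{eq:M1}.
For~(c), let $\lambda\notin\overline{B\setminus A}$, let $K$ be given by Theorem~\ref{thm:resolvent} and put $q_n=p_{Z_n}(B)-p_{Z_n}(A)$.
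Let $x_n$ be the inverse of $q_n(Z_n-\lambda)q_n$ in $q_nM_n(\Cpx)q_n$ when this inverse has norm at most $K$, and let $x_n=0$ otherwise.
With probability tending to $1$, we are in the first case and $\|Z_n\|\le R$.
So the bounded sequence $(x_n)$ defines an inverse of $q(\Zh-\lambda)q$ in $q\Nc q$, where $q=p(B)-p(A)$.
This proves the claim.

By Proposition~\ref{prop:family}(ii), every $p(B)$ lies in $W^*(\Zh)$.
The $*$--moments determine the GNS representations of $W^*(\Zh)$ and $W^*(Z)$, and these representations are faithful and normal.
Hence there is a state--preserving $*$--isomorphism $W^*(\Zh)\to W^*(Z)$ taking $\Zh$ to $Z$.
It carries $p$ to a spectral family for $Z$, because the spectrum in~(c) may be computed in the C$^*$--algebra $qW^*(\Zh)q$.
Proposition~\ref{prop:family}(iii) now applies to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the matrices~\eqref{eq:model}, we have $\tau_n(1_B(D_n))=\mu(B)$ for all $n$.
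Also, $\|Z_n\|\le r+c\|T_n\|$, where $r=\max\{|z|\mid z\in\supp\mu\}$.
Lemma~\ref{lem:norm} gives $\Pb(\|T_n\|>s)\le e^{-ns^2/20}$ for $s\ge7$, and integrating this tail bound yields~\eqref{eq:M2} with $R=r+7c$.
Thus Theorem~\ref{thm:limit} applies.
\end{proof}

\begin{cor}
\label{cor:circular}
Voiculescu's circular operator is strongly decomposable.
\end{cor}
\begin{proof}
By scaling, we may assume the circular operator $Z$ has $\tau(Z^*Z)=1$.
Let $G_n$ be an $n\times n$ matrix of independent complex $N(0,\frac1n)$ entries.
We use three classical facts.
First, $G_n$ converges to $Z$ in $*$--moments (Voiculescu~\cite{Vo}).
Second, $G_n$ has the law of a random unitary conjugate of $Z_n=D_n+T_n$, where $T_n\in\UTGRM(n,\frac1n)$ and $D_n$ is a diagonal random matrix independent of $T_n$ (Dyson; see~\cite[A.35]{Me}).
Third, the mean eigenvalue distribution of $G_n$ has the density
\[
\frac1\pi e^{-n|z|^2}\sum_{k=0}^{n-1}\frac{(n|z|^2)^k}{k!}
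\]
(Ginibre~\cite{Gi}).
By the law of large numbers for Poisson variables, this density tends almost everywhere to that of the uniform measure $\mu$ on the unit disk.
Scheff\'e's lemma then gives~\eqref{eq:M1}.
Since $\|Z_n\|$ and $\|G_n\|$ have the same law, Lemma~\ref{lem:norm} gives~\eqref{eq:M2} with $R=7$.
Now apply Theorem~\ref{thm:limit}.
\end{proof}

\section{Spectra and compressions of DT--operators}
\label{sec:compress}

The construction also yields the information that accompanies Theorem~\ref{thm:main} in~\cite[Theorems 5.2 and 5.4]{DH}.
Part~(iii) below presupposes that the limits defining the DT $*$--moments exist for all parameters~\cite[Theorem 2.1]{DH}.
We use that fact only in this part.

\begin{thm}
\label{thm:compress}
Let $Z$ be a $\DT(\mu,c)$--operator in $(\Mcal,\tau)$, and let $A\subseteq B$ be Borel sets.
Then
\begin{enumerate}
\item $p_Z(B)\in W^*(Z)$ and $\tau(p_Z(B))=\mu(B)$;
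\item $\sigma(Z)=\supp\mu$;
\item if $t=\mu(B\setminus A)>0$, then the compression of $Z$ to $q=p_Z(B)-p_Z(A)$ is a $\DT(\nu,c\sqrt t)$--operator with respect to $t^{-1}\tau\restrict_{q\Mcal q}$, where $\nu=t^{-1}\mu\restrict_{B\setminus A}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:limit} and Proposition~\ref{prop:family}, $p_Z$ is a spectral family in $W^*(Z)$ with distribution $\mu$.
This proves~(i).

Since $p_Z(\supp\mu)=1$, we have $\sigma(Z)\subseteq\supp\mu$.
Conversely, let $F$ be a closed disk of positive radius centered at a point of $\supp\mu$.
Then $p_Z(F)\ne0$, so the restriction of $Z$ to $p_Z(F)\HEu$ has nonempty spectrum contained in $F$.
A boundary point of that spectrum is an approximate eigenvalue of $Z$.
Thus $\sigma(Z)$ meets every such disk, which proves~(ii).

For~(iii), fix a nonempty word $w$.
Let $D_m'$ have independent diagonal entries with law $\nu$, let it be independent of $T_m\in\UTGRM(m,\frac1m)$, and put
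\[
\phi_m(s)=\tau_m\big(w(D_m'+sT_m)\big),\qquad\phi_0=0.
\]
These are polynomials of bounded degree in $s$.
For each $s>0$ they converge to the corresponding $\DT(\nu,s)$ $*$--moment $\phi(s)$, so the convergence is uniform on $(0,c]$.

Let $m_n$ be the number of diagonal entries of $D_n$ in $B\setminus A$.
Given $m_n$, these entries are independent with law $\nu$.
With $q_n$ as in the proof of Theorem~\ref{thm:limit}, Lemma~\ref{lem:swap} therefore gives
\[
\tau_n\big(w(q_nZ_nq_n)\big)=\Eb\Big(\frac{m_n}n\,\phi_{m_n}\big(c\sqrt{m_n/n}\,\big)\Big).
\]
By~\eqref{eq:M2} and the construction of the spectral family, the left side tends along $\omega$ to $\tau(w(qZq))$.
Since $m_n/n\to t$ in probability, the right side tends to $t\,\phi(c\sqrt t)$.
\end{proof}

\end{document}
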